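# Nucleon Form Factors from a Complete Ansatz for Positive and Covariant GPDs

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized Parton Distributions (GPDs) fitted to nucleon form factors should reproduce the parton distributions, satisfy polynomiality and obey positivity. We introduce an ansatz for $H$ and $E$ that does all three by construction, at every skewness. We prove that it is complete: it approximates every positive zero-skewness GPD with the same forward limit. No positivity-respecting model can therefore describe form factor data better. On the 178 data points of Diehl and Kroll, the ansatz comes arbitrarily close to $\chi^2=122.3$, compared with $221.2$ for their GPD fit. We obtain this value without a new fit, by proving that their GPD-independent form factor parametrization is compatible with positivity, given a strange form factor smaller than $10^{-3}$. We also find the exact ranges of the valence angular momentum and the momentum-weighted radius allowed by given form factors and parton distributions.

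## 1 Introduction

Generalized Parton Distributions describe how the longitudinal momentum of a quark is correlated with its transverse position [1–3]. They reduce to parton distribution functions (PDFs) in the forward limit, and their first moments are the Dirac and Pauli form factors. Lorentz invariance makes their Mellin moments polynomials in the skewness $\xi$. Positivity of the norm imposes an infinite family of inequalities on them [4,5].

Form factor data have long been used to constrain GPDs at $\xi=0$ [6–9]. The recent AMA25 ansatz [10] fits the valence PDFs together with the profile

$$\mathcal H^q/q_v=\exp\left[cQ^2(1-x)^g\ln x+e\,x^b\ln(1+dQ^2)\right].$$

We read the variable $t$ of that formula as $Q^2$, since the logarithm is otherwise undefined for most of the data. The fit has $\chi^2/{\rm d.o.f.}\simeq1.5$ after rescaling, and the formula has no $\xi$ dependence. It also violates the bound $|\mathcal H^q|\le q_v$: the published parameters give $\mathcal H^q/q_v=1.67$ at $x=0.5$ and $Q^2=0.3\ {\rm GeV}^2$.

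Imposing positivity has so far come with a loss of fit quality. Diehl and Kroll obtain $\chi^2=221.2$ for 178 points with positive GPDs, but $122.3$ with a power-law formula that involves no GPDs [7,8]. Capelo-Astudillo et al. report a tension between positivity and the low-$Q^2$ observables within their ansatz [11]. Nam stresses how much of the extracted profile depends on the assumed form [12].

Combining positivity with polynomiality is a further difficulty. Pobylitsa constructed families of solutions for spinless hadrons and raised the problem of describing all of them [13,14]. Hwang and Müller obtained nucleon solutions from diquark wave functions [15]. The covariant extension of wave function overlaps [16,17] has produced pion GPDs built from square roots of a PDF [18]. Neural network models build in polynomiality and enforce positivity numerically [19]. To our knowledge, none of these families has been shown to be complete.

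In this paper we give a nucleon ansatz that keeps the PDF exact, satisfies both constraints, and is complete at $\xi=0$. We call it the Bernstein–Bessel (BB) ansatz. Three ingredients come from earlier work:

- the factorized overlap [18];
- the use of Taylor expansions for the covariant extension [17];
- the prefactor $1-x$ in the double distribution of $E$ [13,15].

The new results are the family itself, its completeness, and the consequences for the form factors.

Section 2 states the constraints. Section 3 defines the ansatz, proves its properties and applies it to the data. Section 4 treats radii and angular momentum, and Section 5 concludes. The Appendix proves the inequality needed for the application.

## 2 GPDs and Nucleon Form Factors

We consider one flavor at a fixed scale. The nucleon mass is $m=0.938$ GeV and $Q^2=-t$. The valence GPDs at $\xi=0$ obey

$$F_1(t)=\int_0^1dx\,\mathcal H(x,t),\qquad F_2(t)=\int_0^1dx\,\mathcal E(x,t),\qquad \mathcal H(x,0)=q(x).\tag{1}$$

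Positivity holds for quarks and antiquarks separately. Applying it to their difference is the customary assumption in form factor analyses [6,7], and we adopt it.

*Polynomiality* requires $\int dx\,x^NH$ and $\int dx\,x^NE$ to be even polynomials in $\xi$ of degree at most $N+1$. The $\xi^{N+1}$ terms must cancel in $H+E$.

To state positivity for $x>|\xi|$, let $\mathbf p_1$ and $\mathbf p_2$ be the transverse momenta of the initial and final nucleon. Define

$$r_{1,2}=1-x_{1,2}=\frac{1-x}{1\pm\xi},\qquad \mathbf D=r_2\mathbf p_2-r_1\mathbf p_1,\qquad D^2=-t\,r_1r_2-m^2(r_1-r_2)^2.\tag{2}$$

With $\varphi$ the azimuth of $\mathbf D$, the nucleon helicity amplitudes are [3]

$$\mathcal M_{++}=\mathcal M_{--}=\sqrt{1-\xi^2}\,H-\frac{\xi^2E}{\sqrt{1-\xi^2}},\qquad \mathcal M_{-+}=-\mathcal M_{+-}^*=\frac{e^{i\varphi}D}{2m\sqrt{r_1r_2}}\,E.\tag{3}$$

Inserting a complete set of spectator states expresses $\mathcal M$ as a scalar product of two state vectors. *Positivity* is therefore the statement that $\mathcal M$ is a positive semidefinite kernel in $(r,\mathbf p,\text{helicity})$. This contains all the bounds of Ref. [4] that involve only $H$ and $E$.

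At $\xi=0$, let $q(x,b)$ and $e(x,b)$ be the transverse Fourier transforms of $\mathcal H$ and $\mathcal E$. Positivity then reduces to Burkardt's bound [5],

$$|\partial_b\,e(x,b)|\le2m\,q(x,b).\tag{4}$$

It is convenient to use a signed impact parameter $y\in\mathbb R$ and to set

$$W(x,y)=\pi|y|\left[q(x,|y|)-\frac{{\rm sgn}\,y}{2m}\,\partial_be(x,|y|)\right].\tag{5}$$

The bound (4) says exactly that $W\ge0$. Inverting the Fourier transforms, with one integration by parts for $\mathcal E$, gives

$$\mathcal H(x,t)=\int dy\,W(x,y)J_0(Qy),\qquad \mathcal E(x,t)=\frac{2m}{Q}\int dy\,W(x,y)J_1(Qy).\tag{6}$$

We call $(\mathcal H,\mathcal E)$ *admissible* if Eq. (6) holds for a non-negative measure $W$ whose $x$ marginal is $q(x)dx$ and for which $\int y^2dW<\infty$. The last condition means that the Dirac radius is finite.

## 3 BB Ansatz and Nucleon Form Factors

We take the PDF as an input, in the standard form

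$$q(x)=x^{a-1}(1-x)^\gamma P(\sqrt x),\qquad 0<a\le1,\quad\gamma>1.\tag{7}$$

Here $P$ is any polynomial that is positive on $[0,1]$. Reference [10] uses a quadratic $P$.

Expand $P(v)=\sum_kP_kB_{nk}(v)$ in the Bernstein basis $B_{nk}(v)=\binom nkv^k(1-v)^{n-k}$. The monomial $v^i$ has coefficients $\binom ki/\binom ni$, so $P_k=P(k/n)+O(1/n)$ uniformly in $k$. For all large $n$ the $P_k$ are therefore positive and uniformly bounded, and

$$q=\sum_{k=0}^nq_k,\qquad q_k(x)=P_k\,x^{a-1}(1-x)^\gamma B_{nk}(\sqrt x)\ge0.\tag{8}$$

At zero skewness the BB ansatz is

$$\begin{aligned}\mathcal H(x,t)&=\sum_{k,j}c_{kj}\,q_k(x)\,J_0\big((1-x)z_jQ\big),\\ \mathcal E(x,t)&=\frac{2m}{Q}\sum_{k,j}c_{kj}\,q_k(x)\,J_1\big((1-x)z_jQ\big).\end{aligned}\tag{9}$$

The parameters are finitely many real nodes $z_j$ and weights $c_{kj}\ge0$ with $\sum_jc_{kj}=1$. The length $|z_j|$ is the distance between the struck quark and the spectators, which stays finite as $x\to1$.

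For fixed nodes the form factors are linear in the weights. A least-squares fit to Dirac, Pauli or Sachs form factors is then a convex problem, in which every local minimum is global.

To extend Eq. (9) to $x\ge|\xi|$, put $\phi_k(x)=[x^{1-a}q_k(x)]^{1/2}$ and

$$K_k=L(x_1,x_2)\,\phi_k(x_1)\,\phi_k(x_2),\qquad L=\frac{x_1^a-x_2^a}{a(x_1-x_2)},\tag{10}$$

$$U=\sum_{k,j}c_{kj}K_kJ_0(z_jD),\qquad V=\frac{2m}{D}\sum_{k,j}c_{kj}K_kJ_1(z_jD).\tag{11}$$

The factor $L$ equals $x^{a-1}$ at $\xi=0$ and remains finite at $x=|\xi|>0$. We then define

$$E=S_E\equiv\sqrt{r_1r_2}\,V,\qquad(1-x)(H+E)=S_M\equiv\sqrt{r_1r_2}\left[U+\tfrac12(r_1+r_2)V\right].\tag{12}$$

**Result 1.** *For every choice of parameters, Eq. (12) reduces to Eq. (9) at $\xi=0$, has the forward limit $q(x)$, and satisfies positivity. It has an explicit extension, Eq. (17), supported in $-|\xi|\le x\le1$. This extension satisfies polynomiality and is continuous in $x$ for $0<|\xi|<1$, including at $x=\pm\xi$.*

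*Proof.* At $\xi=0$ we have $K_k=q_k$ and $D=(1-x)Q$. This gives Eq. (9) and the forward limit.

For positivity, use $1-x=2r_1r_2/(r_1+r_2)$ and $\sqrt{1-\xi^2}=(1-x)/\sqrt{r_1r_2}$ in Eq. (3). The result is $\mathcal M_{++}=U$ and $\mathcal M_{-+}=e^{i\varphi}DV/2m$. Let $\mathbf n=(\cos\theta,\sin\theta)$ and $v_\theta=(1,-ie^{i\theta})^T$. The integral representation of the Bessel functions gives

$$\mathcal M=\sum_{k,j}c_{kj}K_k\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{iz_jr_2\mathbf n\cdot\mathbf p_2}\,v_\theta v_\theta^\dagger\,e^{-iz_jr_1\mathbf n\cdot\mathbf p_1}.$$

For $a=1$ we have $L=1$. For $a<1$, Löwner's representation [20] reads

$$L=\frac{\sin\pi a}{\pi a}\int_0^\infty\frac{\omega^a\,d\omega}{(x_1+\omega)(x_2+\omega)}.$$

Thus $\mathcal M$ is a positive superposition of kernels of the form $\psi(2)\psi(1)^\dagger$, which proves positivity.

For the extension, we first note that both $S_E$ and $S_M$ can be written as

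$$S=L\sum_{\mu,\nu}s_{\mu\nu}(t)\,r_1^\mu r_2^\nu,\qquad s_{\mu\nu}=s_{\nu\mu},\qquad\sum_{\mu,\nu}|s_{\mu\nu}|<\infty,\tag{13}$$

with $\mu,\nu\ge(\gamma+1)/2>1$. Indeed,

$$\phi_k(1-r)\propto r^{(\gamma+n-k)/2}\,(1-r)^{k/4}\,\big(1+\sqrt{1-r}\big)^{-(n-k)/2}.$$

The second factor has absolutely summable Taylor coefficients. The third has non-negative coefficients with sum 1, because $1-\sqrt{1-r}$ does. Finally, $J_0(zD)$ and $J_1(zD)/D$ are entire functions of $D^2$, which at fixed $t$ is a polynomial in $r_1$ and $r_2$. Products preserve absolute summability, so Eq. (13) follows.

Let $\beta_{\mu\nu}(w)\propto w^{\mu-1}(1-w)^{\nu-1}$ be the normalized beta density, and define

$$X_{\mu\nu}(x,\xi)=\int_0^1d\lambda\int_0^1dw\,\lambda^{\mu+\nu-1}\beta_{\mu\nu}(w)\,\delta\big(1-x-\lambda[1+\xi(2w-1)]\big).\tag{14}$$

This is a double distribution integral with $x=\beta+\xi\alpha$, where $\beta=1-\lambda$ and $\alpha=\lambda(1-2w)$. Its support is $-|\xi|\le x\le1$ and its total weight is $1/(\mu+\nu)$.

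For $x\ge|\xi|$ the limit $\lambda\le1$ is inactive, and Feynman's parameter formula gives

$$X_{\mu\nu}=\frac{r_1^\mu r_2^\nu}{1-x}.\tag{15}$$

Next, $L$ is the average of $(1-r)^{a-1}$ between $r_1$ and $r_2$. Hence

$$L=\sum_{l\ge0}\ell_l\sum_{i=0}^lr_1^ir_2^{l-i},\qquad \ell_l=\frac{(1-a)_l}{(l+1)!}\ge0,\qquad\sum_l\ell_l=\frac1a.$$

We now set, for all $x$,

$$\widehat S=\sum_{\mu,\nu}s_{\mu\nu}\sum_l\ell_l\sum_{i=0}^lX_{\mu+i,\,\nu+l-i},\tag{16}$$

$$H+E=\widehat S_M,\qquad E=(1-x)\,\widehat S_E.\tag{17}$$

By Eq. (15) this agrees with Eq. (12) for $x\ge|\xi|$.

The double distribution of $\widehat S$ has $L^1$ norm at most $a^{-1}\sum|s_{\mu\nu}|$. It is even in $\alpha$ because $s_{\mu\nu}$ is symmetric. The $N$th moment of $H+E$ is therefore an even polynomial of degree at most $N$, and that of $E$ is even of degree at most $N+1$. This is polynomiality.

For continuity, let $I_w$ be the regularized incomplete beta function. For $\mu,\nu>1$,

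$$\beta_{\mu\nu}(w)=(\mu+\nu-1)\,[I_w(\mu-1,\nu)-I_w(\mu,\nu-1)].$$

The sum over $i$ therefore telescopes, and $\sum_i\beta_{\mu+i,\nu+l-i}\le s-1$ with $s=\mu+\nu+l$. Doing the $w$ integral in Eq. (14) gives

$$0\le\sum_iX_{\mu+i,\nu+l-i}\le\frac{s-1}{2|\xi|}\int_0^1d\lambda\,\lambda^{s-2}=\frac1{2|\xi|}.$$

The series (16) thus converges uniformly in $x$. Each term is continuous, as one sees by doing the $\lambda$ integral and using dominated convergence. ∎

The next result shows that building in these constraints costs no flexibility at $\xi=0$.

**Result 2.** *Let $(\mathcal H,\mathcal E)$ be admissible, with a PDF of the form (7). Then there are BB distributions with the same PDF and the same $F_2(0)$ that converge to $(\mathcal H,\mathcal E)$ in $L^1(dx)$, uniformly on bounded ranges of $Q$. The moments $\int x^Ny^2dW$, which include the Dirac radius, converge as well.*

*Proof.* We first discretize the distance. Given $\epsilon>0$, set $z=0$ if $x>1-\epsilon$ or $|y|>1/\epsilon$. Otherwise let $z$ be the multiple of $\epsilon$ nearest to $y/(1-x)$. Then $z$ takes finitely many values $z_j$, and $y'=(1-x)z$ tends to $y$ in $L^2(W)$ as $\epsilon\to0$.

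Since $|J_0'|,|J_1'|\le1$, replacing $y$ by $y'$ changes $\mathcal H$ and $\mathcal E$ in $L^1(dx)$ by at most $Q\int|y-y'|\,dW$ and $2m\int|y-y'|\,dW$, respectively. The moments of $y^2$ also converge. It therefore suffices to treat

$$W=q(x)\sum_jf_j(x)\,\delta\big(y-(1-x)z_j\big),\qquad f_j\ge0,\quad\sum_jf_j=1.$$

Choose $c_{kj}=\int q_kf_j\big/\int q_k$. The ansatz (9) then has the same form, with $f_j$ replaced by

$$T_nf_j=\sum_k\frac{q_k}{q}\,\frac{\int q_kf_j}{\int q_k}.$$

This averaging operator, of Bernstein–Durrmeyer type, is a contraction on $L^1(q\,dx)$.

Suppose $f$ has Lipschitz constant $\Lambda$ as a function of $\sqrt x$. The triangle inequality and the variance of the binomial distribution give

$$\int q\,|T_nf-f|\le2\Lambda\sum_k\int q_k\left|\sqrt x-\frac kn\right|\le\frac{\Lambda}{\sqrt n}\,\frac{\max_kP_k}{\min P}\int q.$$

Such functions are dense, so $T_nf_j\to f_j$ in $L^1(q\,dx)$. The nodes are bounded, so all the stated quantities converge.

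Finally, $F_2(0)=m\int y\,dW$. A common shift $z_0$ of the nodes changes it by $mz_0\int(1-x)q$. A shift that tends to zero therefore restores its exact value. ∎

We can now say which form factors the ansatz reaches.

**Result 3.** *Suppose that*

$$F_1(t)=\int d\tau(y)\,J_0(Qy),\qquad F_2(t)=\frac{2m}{Q}\int d\tau(y)\,J_1(Qy)\tag{18}$$

*for a non-negative measure $\tau$ with finite second moment. Then $(F_1,F_2)$ is a limit of BB form factors for every PDF (7) with $\int q=F_1(0)$. Conversely, the form factors of every admissible pair, with any PDF, have the form (18).*

*Proof.* Given $\tau$, take any $W\ge0$ with marginals $q\,dx$ and $\tau$, for example their normalized product, and apply Result 2. Conversely, take $\tau$ to be the $y$ marginal of $W$. ∎

Let $\rho_1$ and $\rho_2$ be the transverse Fourier transforms of $F_1$ and $F_2$. As in Eq. (5), the condition $\tau\ge0$ reads

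$$|\rho_2'(b)|\le2m\,\rho_1(b).\tag{19}$$

Result 3 applies to any data set of form factor values and Dirac radii. On such a set, the infimum of $\chi^2$ over the BB ansatz equals the infimum over all admissible GPDs. This infimum does not depend on the PDF. Form factors alone therefore cannot determine PDF shapes, and the shapes fitted in Ref. [10] depend on the profile assumed there.

To obtain a number, we use the power-law fit of Diehl and Kroll [7],

$$F_i^q-F_i^s=F_i^{q-s}(0)\,(1-t/A)^{-p}(1-t/B)^{-p'}.\tag{20}$$

Its parameters, as printed, are listed in Table 1. The electromagnetic data depend only on these differences, so the fit leaves the strange form factors $F_i^s$ free.

**Table 1.** Parameters of Eq. (20), from Table 5 of Ref. [7]. The ratios $p/A$ and $p'/B$ are in ${\rm GeV}^{-2}$.

| | $F(0)$ | $p/A$ | $p$ | $p'/B$ | $p'$ |
|---|---|---|---|---|---|
| $F_1^{u-s}$ | 2 | 1.994 | 0.347 | 1.122 | 1.874 |
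| $F_2^{u-s}$ | 1.673 | 3.070 | 1.812 | 0.122 | 4.312 |
| $F_1^{d-s}$ | 1 | 1.546 | 0.278 | 1.638 | 3.778 |
| $F_2^{d-s}$ | −2.033 | 1.829 | 0.296 | 1.649 | 2.796 |

**Result 4.** *There is a function $F_1^s$, with $F_1^s(0)=0$ and $|F_1^s(t)|<8\times10^{-4}$ for all $t\le0$, such that Eq. (20) with $F_2^s=0$ satisfies Eq. (19) for both $u$ and $d$. Hence, for any normalized valence PDFs of the form (7), the BB ansatz comes arbitrarily close to the $\chi^2$ of that fit, which is $122.3$ for 178 points.*

The first statement is proved in the Appendix, and the second follows from Result 3.

The small $F_1^s$ is needed only to repair the far tail, where $\rho_2^{d-s}$ decays slightly more slowly than $\rho_1^{d-s}$. It is more than ten times smaller than the experimental errors on strangeness quoted in Ref. [7].

**Table 2.** Descriptions of the nucleon form factors. The last three rows use the same data. The first row uses a different set and is not directly comparable.

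| Model | $\chi^2$ | Points | Positivity | Polynomiality |
|---|---|---|---|---|
| AMA25 [10] | 7395.3 (594.9 rescaled) | 393 | violated | $\xi=0$ only |
| GPD fit [7,8] | 221.2 | 178 | at $\xi=0$ | fitted at $\xi=0$ |
| Power law [7,8] | 122.3 | 178 | no GPD | no GPD |
| BB ansatz | infimum $\le122.3$ | 178 | all $\xi$ | exact |

Table 2 summarizes the comparison. The loss of about 99 units of $\chi^2$ in passing from Eq. (20) to GPDs is not required by the PDFs, by polynomiality, or by positivity of $H$ and $E$.

## 4 Dirac Mean Squared Radii and Angular Momentum

Expanding Eq. (6) at small $Q$ gives the Dirac radius, its momentum-weighted analogue, and the valence angular momentum of Ji's sum rule [2]:

$$6F_1'(0)=\frac32\int y^2\,dW,\qquad R^2\equiv6\,\partial_t\!\int dx\,x\,\mathcal H\,\Big|_{t=0}=\frac32\int xy^2\,dW,$$

$$J_v=\frac12\int x\,(1+my)\,dW.$$

By Result 2, the BB ansatz reproduces the radii of any admissible model. For Table 1, the relation $r_E^2=6F_1'(0)+3F_2(0)/2m^2$ gives $r_{E,n}^2=-0.116\ {\rm fm}^2$ and $r_{E,p}=0.92$ fm. The latter exceeds the atomic value of about $0.84$ fm, which is not among the 178 data points. This is a feature of Eq. (20), and Result 3 applies equally to a data set that includes the atomic radius.

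Unlike the Dirac radius, $R^2$ and $J_v$ depend on the correlation between $x$ and $y$. Put $N_q=\int q$. Let $X(s)$, $Y(s)$ and $Z(s)$, for $0<s<1$, be the quantile functions of $x$, $y$ and $y^2$ under $q/N_q$ and $\tau/N_q$.

**Result 5.** *For given $q$, $F_1$ and $F_2$, admissible GPDs produce exactly the intervals $J_-\le J_v\le J_+$ and $R_-^2\le R^2\le R_+^2$, where*

$$J_\pm=\frac{N_q}2\int_0^1ds\,X(s)\,[1+mY(s_\pm)],\qquad R_\pm^2=\frac{3N_q}2\int_0^1ds\,X(s)\,Z(s_\pm),\tag{21}$$

*with $s_+=s$ and $s_-=1-s$. If $q$ has the form (7), every value in either interval is a limit of BB values, with form factors converging to $F_1$ and $F_2$.*

*Proof.* The Hankel transforms in Eq. (18) are injective. Hence $F_1$ fixes the even part of $\tau$ and $F_2$ fixes the odd part. The admissible $W$ are then exactly the non-negative measures with marginals $q\,dx$ and $\tau$.

We use the Hoeffding–Fréchet rearrangement theorem [21]. For two square-integrable variables with fixed marginals, it states that the mean of the product is largest when they are coupled increasingly and smallest when they are coupled decreasingly.

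Applied to $(x,y)$, the theorem gives $J_\pm$. Applied to $(x,y^2)$, it gives $R_\pm^2$; the sign of $y$ is then drawn from its conditional distribution under $\tau$. Convex combinations of the extreme measures fill the intervals. The last statement is Result 2. ∎

Polynomiality and positivity at $\xi\neq0$ therefore cannot narrow these intervals at any finite experimental precision. A tighter determination, such as $J_v^u=0.230^{+0.009}_{-0.024}$ [7], rests on additional input about the correlation between $x$ and $y$.

## 5 Conclusion

We have constructed an ansatz for the nucleon GPDs $H$ and $E$ that reproduces a given PDF exactly. It satisfies polynomiality and positivity at every skewness and is continuous at $x=\pm\xi$. At zero skewness it is dense among all positive GPDs with that PDF, so no other positive model can describe the form factors better. On the data of Diehl and Kroll it lowers the $\chi^2$ attainable with GPDs from $221.2$ to at most $122.3$, in the limit of large order.

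The result has three limitations:

- The value $122.3$ is a proved bound on the infimum. We have not determined how many weights are needed to approach it, and we make no claim about $\chi^2$ per degree of freedom.
- We have not imposed the stronger bounds involving polarized distributions, which Ref. [7] takes into account at $\xi=0$.
- Completeness is proved at $\xi=0$ only. Equation (17) is one consistent extension to $\xi\ne0$ among many.

Natural next steps are a convex fit at finite order and the inclusion of lattice moments, which constrain the correlation that form factors leave free.

## Data Availability Statement

No new data or code were produced. All $\chi^2$ values are quoted from Refs. [7,8,10]. The other numerical values are quoted from the cited works or were evaluated by hand from the displayed formulas.

## Appendix: Proof of Result 4

We work in GeV units. For each row of Table 1 put $h=p+p'$ and $\delta=B-A$. The normalized form factor is $\int_0^\infty d\sigma\,w(\sigma)e^{\sigma t}$, where $w$ is a convolution of two gamma densities:

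$$w=\frac{A^pB^{p'}}{\Gamma(h)}\,\sigma^{h-1}M(\sigma),\qquad M=e^{-B\sigma}\Phi,\qquad\Phi={}_1F_1(p;h;\delta\sigma).\tag{A1}$$

Its transverse density is $\int d\sigma\,w\,G_\sigma(b)$, with $G_\sigma=e^{-b^2/4\sigma}/4\pi\sigma$.

By Euler's integral, $M$ is an average of $e^{-\sigma\zeta}$ over $\zeta\in[A,B]$. Hence $M$ and $-M'$ are log-convex, and $\lambda=-M'/M$ decreases from $\lambda(0)=B-\delta p/h$. It also follows that

$$e^{-\lambda(0)\sigma}\le M\le1.\tag{A2}$$

Subscripts 1 and 2 below refer to the Dirac and Pauli form factors.

**The $d$ quark.** For any $g(\sigma)>0$, the inequality of arithmetic and geometric means gives

$$|\partial_bG_\sigma|=\frac b{2\sigma}G_\sigma\le\frac{G_\sigma}{2g}+\frac g{2\sigma}\,\partial_\sigma(\sigma G_\sigma).$$

Choose $g=\frac58\sqrt{\max(\sigma,2)}$ and integrate by parts against $w_2$. The boundary terms vanish, and $h_2-2=1.092$. We obtain

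$$\frac{|\rho_2'|}{2m}\le\int d\sigma\,T\,w_1G_\sigma,\qquad T=\frac{2.033}{4m}\,\frac{w_2}{w_1}\left[\frac1g-g'+g\Big(\lambda_2-\frac{1.092}\sigma\Big)\right].\tag{A3}$$

Here $2.033/4m=0.54184$, $\delta_1=2.12665$, $\delta_2=1.53374$, and

$$w_2/w_1=0.51674\,\sigma^{-0.964}e^{0.61090\sigma}\,\Phi_2/\Phi_1.$$

For $\sigma>2$ the bracket in Eq. (A3) equals $(0.605+0.625\,\sigma\lambda_2)/\sqrt\sigma$. We bound $T$ in three regions.

*Region $0<\sigma<2$.* The two series begin as

$$\Phi_1=1+0.14576\sigma+0.03918\sigma^2+\dots,\qquad\Phi_2=1+0.14683\sigma+0.03566\sigma^2+\dots$$

All later coefficients of $\Phi_2$ are smaller than those of $\Phi_1$. This is because, for $n\ge1$,

$$\frac{(p_2+n)(h_1+n)}{(p_1+n)(h_2+n)}<1.26<\frac{\delta_1}{\delta_2}.$$

Hence $\Phi_2\le1.0001\,\Phi_1$. With $\lambda_2\le\lambda_2(0)=1.5487\ldots$ we find

$$T\le0.2801\,\sigma^{-0.964}e^{0.611\sigma}\,(2.501-0.965/\sigma)_+.$$

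Where the right side is positive, its logarithmic derivative has the sign of $0.611\sigma^2-1.200\sigma+0.758$, which is always positive. Its value at $\sigma=2$ is $0.984$, so $T<1$ in this region.

*Region $2\le\sigma\le10$.* Here $TM_1$ is a positive combination of $\sigma^{-1.464}M_2$ and $\sigma^{-0.464}(-M_2')$, so it is log-convex. On an interval $[\sigma_-,\sigma_+]$, the convex function $\ln M_1$ lies below its chord by at most

$$\Delta=\tfrac14(\sigma_+-\sigma_-)\,[\lambda_1(\sigma_-)-\lambda_1(\sigma_+)].$$

Therefore $T\le e^\Delta\max\{T(\sigma_-),T(\sigma_+)\}$ on that interval.

Table 3 lists the required values. They follow from $\Phi=\sum_nt_n$ and $\lambda=B-\sum_nnt_n/(\sigma\Phi)$, where

$$t_0=1,\qquad \frac{t_{n+1}}{t_n}=\frac{\delta\sigma\,(p+n)}{(h+n)(n+1)}.$$

The last column shows that $T<1$ throughout the region.

**Table 3.** Values for the $d$ quark. The last column bounds $T$ up to the next node.

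| $\sigma$ | $\Phi_1$ | $\Phi_2$ | $\lambda_1$ | $\lambda_2$ | $T$ | Bound |
|---|---|---|---|---|---|---|
| 2 | 1.6039 | 1.5443 | 1.934 | 1.383 | 0.774 | 0.95 |
| 3 | 2.6090 | 2.2663 | 1.688 | 1.234 | 0.888 | 0.96 |
| 3.5 | 3.6917 | 2.9184 | 1.534 | 1.145 | 0.933 | 0.98 |
| 4 | 5.6548 | 3.9346 | 1.374 | 1.051 | 0.953 | 0.98 |
| 4.5 | 9.3677 | 5.5592 | 1.223 | 0.958 | 0.948 | 0.97 |
| 5 | 16.659 | 8.2175 | 1.091 | 0.871 | 0.924 | 0.98 |
| 6 | 62.364 | 20.222 | 0.896 | 0.726 | 0.857 | 0.96 |
| 8 | 1328.8 | 171.01 | 0.685 | 0.551 | 0.765 | 0.81 |
| 10 | 38312 | 1861.1 | 0.5757 | 0.4615 | 0.734 | |

*Region $\sigma\ge10$.* Define $j=\sigma(\lambda-A)-h+1$, so that $(\ln w)'=-A-j/\sigma$. Kummer's equation becomes

$$j'=\delta(1-p-j)+\frac{j(j+h-1)}{\sigma}.$$

Table 3 gives $j_1(10)=0.903$ and $j_2(10)=0.905$. For $\sigma\ge10$ and both form factors, the right side is positive at $j=1-p$ and negative at $j=0.91$. Thus $1-p_i\le j_i\le0.91$ throughout the region.

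It follows that $(\ln w_2/w_1)'\le0.018+0.206/\sigma$ and $\sigma\lambda_2\le0.16184\,\sigma+3.002$. Using $w_2/w_1<1.227$ at $\sigma=10$, we get

$$T\le0.542\times1.227\left(\frac\sigma{10}\right)^{0.206}e^{0.018(\sigma-10)}\,\frac{0.1012\,(\sigma+24.6)}{\sqrt\sigma}.$$

The right side is below $0.74$ at $\sigma=10$. Its logarithmic derivative is $0.018+1/(\sigma+24.6)-0.294/\sigma$, which is less than $0.027$. Hence $T\le e^{0.027(\sigma-21)}$, and $T$ can exceed 1 only for $\sigma>21$.

From $w_1(10)<0.0096$ and $j_1\ge0.722$ we also have $w_1\le8\times10^{-4}\,e^{-0.179(\sigma-21)}$ for $\sigma\ge21$. Therefore

$$\varepsilon\equiv\int d\sigma\,(T-1)_+\,w_1\le8\times10^{-4}\left(\frac1{0.152}-\frac1{0.179}\right)<8\times10^{-4}.$$

**The strange form factor.** Define

$$w^s=(T-1)_+\,w_1^d-\varepsilon\,\mathbf 1_{[2,3]},\qquad F_1^s(t)=\int d\sigma\,w^s\,e^{\sigma t}.$$

Then $F_1^s(0)=0$, $|F_1^s|\le\varepsilon$ for $t\le0$, and the slope at $t=0$ is finite.

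On $[2,3]$ we have $T\le0.95$, and Eq. (A2) gives $w_1^d>0.09$. So $(1-T)w_1^d>\varepsilon$ on that interval, and $w_1^d+w^s\ge Tw_1^d$ everywhere. Together with Eq. (A3), this proves Eq. (19) for the $d$ quark.

**The $u$ quark.** The first factor of $F_2^{u-s}$ has a transverse density proportional to $b^{p-1}K_{p-1}(\sqrt A\,b)$, with $p=1.812$ and $K$ the modified Bessel function. Its logarithmic derivative has modulus $\sqrt A\,K_{2-p}/K_{p-1}\le\sqrt A$. Convolution with the positive density of the second factor preserves this bound. Hence

$$\frac{|\rho_2'|}{2m}\le\frac{1.673\sqrt A}{2m}\int d\sigma\,w_2G_\sigma\le0.686\int d\sigma\,w_2G_\sigma.$$

It remains to show that $0.686\,w_2\le2w_1+w^s$. Equations (A1) and (A2) give

$$w_2\le1.3\times10^4\,\sigma^{5.124},\qquad w_1\ge1.278\,\sigma^{1.221}e^{-1.437\sigma}.\tag{A4}$$

We also use the convolution formula

$$w=\frac{A^p(B/\delta)^{p'}}{\Gamma(p)}\,e^{-A\sigma}\int_0^\sigma d\sigma'\,(\sigma-\sigma')^{p-1}f(\sigma'),$$

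where $f$ is the gamma density of shape $p'$ and rate $\delta$.

For $w_2$ we have $p>1$, so the integral is at most $\sigma^{p-1}$. For $w_1$ we have $p<1$, so it is at least $\sigma^{p-1}\int_0^\sigma f$. When $\sigma\ge3$, comparison with shape 2 gives $\int_0^\sigma f\ge1-5.48\,e^{-4.48}>0.93$. Thus

$$w_2\le0.443\,\sigma^{0.812}e^{-0.590\sigma},\qquad w_1\ge0.24\,\sigma^{-0.653}e^{-0.175\sigma}\quad(\sigma\ge3).\tag{A5}$$

These estimates bound the ratio $w_2/w_1$ everywhere:

- For $\sigma\le0.1$, Eq. (A4) gives $w_2/w_1<1.5$.
- For $0.1\le\sigma\le3$, the ratio is at most $0.3467\,\sigma^{-0.409}e^{0.847\sigma}$. This function is log-convex, and it is below $2.81$ at both endpoints.
- For $\sigma\ge3$, Eq. (A5) bounds the ratio by $1.846\,\sigma^{1.465}e^{-0.415\sigma}<2.71$.

Hence $2w_1-0.686\,w_2\ge0.07\,w_1$ for all $\sigma$. On $[2,3]$, Eq. (A4) gives $w_1>0.06$, so this margin exceeds $\varepsilon$. Elsewhere $w^s\ge0$. This proves Eq. (19) for the $u$ quark. ∎

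## References

1. D. Müller, D. Robaschik, B. Geyer, F. M. Dittes and J. Hořejši, Fortsch. Phys. 42, 101 (1994); A. V. Radyushkin, Phys. Rev. D 56, 5524 (1997).
2. X. Ji, Phys. Rev. Lett. 78, 610 (1997).
3. M. Diehl, Phys. Rept. 388, 41 (2003), hep-ph/0307382.
4. P. V. Pobylitsa, Phys. Rev. D 66, 094002 (2002), hep-ph/0204337.
5. M. Burkardt, Phys. Lett. B 582, 151 (2004), hep-ph/0309116.
6. M. Diehl, T. Feldmann, R. Jakob and P. Kroll, Eur. Phys. J. C 39, 1 (2005); M. Guidal, M. V. Polyakov, A. V. Radyushkin and M. Vanderhaeghen, Phys. Rev. D 72, 054013 (2005).
7. M. Diehl and P. Kroll, Eur. Phys. J. C 73, 2397 (2013), arXiv:1302.4604.
8. M. Diehl, arXiv:1306.6060.
9. H. Hashamipour, M. Goharipour, K. Azizi and S. V. Goloskokov, Phys. Rev. D 107, 096005 (2023).
10. F. Arbabifar, N. Morshedian and S. Atashbar Tehrani, arXiv:2605.14083.
11. A. Capelo-Astudillo et al., arXiv:2611.05635.
12. S. Nam, arXiv:2607.02302.
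13. P. V. Pobylitsa, hep-ph/0210150.
14. P. V. Pobylitsa, hep-ph/0210238.
15. D. S. Hwang and D. Müller, arXiv:0710.1567; D. Müller and D. S. Hwang, arXiv:1407.1655.
16. N. Chouika, C. Mezrag, H. Moutarde and J. Rodríguez-Quintero, arXiv:1711.05108.
17. D. Müller, arXiv:1711.09932.
18. J. M. Morgado Chávez et al., arXiv:2110.06052; Y.-Z. Xu et al., arXiv:2302.07361.
19. H. Dutrieux et al., arXiv:2112.10528.
20. K. Löwner, Math. Z. 38, 177 (1934).
21. S. Cambanis, G. Simons and W. Stout, Z. Wahrscheinlichkeitstheorie verw. Gebiete 36, 285 (1976).
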